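# A short proof of the separation rates of the local least concave majorant test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akakpo, Balabdaoui and Durot showed that their test of monotonicity, built from local least concave majorants, attains the optimal separation rates over all Hölder classes of smoothness $s\in(0,2]$. We give a short, self-contained proof of these rates. A union bound shows that a signal which escapes detection has a primitive whose second differences are bounded above at the noise level. A one-step maximum principle then shows that such a signal is uniformly close to a monotone function. The constants are explicit and do not depend on $s$.

## 1. Introduction

Consider the Gaussian white noise model, in which the data consist of the process

$$
F_n(t)=F(t)+\frac{\sigma}{\sqrt n}W(t),\qquad F(t)=\int_0^t f(v)\,dv,\qquad t\in[0,1].
$$

Here $W$ is a standard Brownian motion, the integer $n\ge2$ and the noise level $\sigma>0$ are known, and the integrable signal $f$ is unknown. The null hypothesis is that $f$ belongs to the set $\mathcal D$ of non-increasing functions on $[0,1]$.

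Several multiscale tests are available for this problem and its regression counterpart. Dümbgen and Spokoiny [4] use kernel estimators at all bandwidths. Baraud, Huet and Laurent [2] compare local means over pairs of blocks, which gives the optimal rate in supremum norm for Hölder smoothness $s\le1$. Both papers use a second test when the departure from monotonicity is measured by the derivative. Golubev and Pouet [6] build Bayesian tests from differences of means over adjacent intervals. Akakpo, Balabdaoui and Durot [1] localize a statistic of Durot [5], the distance between $F_n$ and its least concave majorant. Their main result, Theorem 3.2 in [1], shows that this single test achieves the optimal rate in supremum norm for all $s\in(0,2]$, and in terms of the derivative for all $s\in(1,2]$. The only earlier proof we know of is the one in [1] and its supplement.

The purpose of this paper is to prove that theorem more simply. The difficulty is that $f$ may increase over an interval of unknown length, and the original proof searches through the scales for an interval on which the increase is visible. We argue in the opposite direction: if the test lacks power, then the second differences of $F$ are controlled at every scale, and one inequality turns this into a bound on all increments of $f$. The device behind this inequality is classical. It is a one-sided form of the doubling argument of Marchaud [9], and is familiar from the study of approximately convex and semiconcave functions; see Házy and Páles [7], Makó and Páles [8], Cannarsa and Sinestrari [3] and Zajíček [11]. We prove what we need from scratch. Beyond calculus, the only result we quote is the exponential bound for the maximum of Brownian motion.

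Section 2 recalls the test, and Section 3 states the results. Section 4 compares the two proofs and comments on the collection of intervals. The proofs are in Section 5.

## 2. Testing procedure

For a continuous function $G$ on $[0,1]$ and a closed subinterval $I$ of length $|I|>0$, let $\widehat G^I$ be the least concave majorant of $G$ on $I$. Put

$$
\mathcal C_n=\Bigl\{\Bigl[\frac in,\frac jn\Bigr]:\ i,j\text{ integers},\ 0\le i<j\le n\Bigr\}
$$

and

$$
S_n=\max_{I\in\mathcal C_n}\sqrt{\frac{n}{\sigma^2|I|}}\ \sup_I\bigl(\widehat F_n^I-F_n\bigr),
\qquad
Z_n=\max_{I\in\mathcal C_n}\frac1{\sqrt{|I|}}\ \sup_I\bigl(\widehat W^I-W\bigr).
$$

Given $\alpha\in(0,1)$, let $s_{\alpha,n}$ be the $(1-\alpha)$-quantile of $Z_n$, that is, the smallest $q$ with $\mathbb P(Z_n>q)\le\alpha$. The test $T_n$ of [1] rejects monotonicity when $S_n>s_{\alpha,n}$.

We recall from [1] why its level is at most $\alpha$. If $f\in\mathcal D$, then $F+\sigma\widehat W^I/\sqrt n$ is a concave majorant of $F_n$ on each $I$, so $S_n\le Z_n$.

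## 3. Performance of the test

Fix $\alpha,\beta\in(0,1)$ and write

$$
\varepsilon_n=\sigma\sqrt{\frac{\log n}{n}},\qquad \gamma=\min(\alpha,\beta),\qquad \kappa=\sqrt{8\log_2(8/\gamma)}.
$$

Note that $\kappa>2$. We say that $f$ is *detected* if $\mathbb P_f(S_n>s_{\alpha,n})\ge1-\beta$.

### 3.1. Power of the test

For $x<y$ in $[0,1]$ and $t\in[x,y]$, let

$$
D_{xy}G(t)=\frac{y-t}{y-x}\,G(x)+\frac{t-x}{y-x}\,G(y)-G(t)
$$

be the height of the chord of $G$ above its graph. One high chord of $F$ is enough for detection.

**Theorem 3.1.** *The signal $f$ is detected if there are $0\le x\le t\le y\le1$ with $y-x\ge2/n$ and*

$$
D_{xy}F(t)\ge3\kappa\,\varepsilon_n\sqrt{y-x}. \tag{1}
$$

If $\bar f_{xy}$ denotes the mean of $f$ over $[x,y]$, then $D_{xy}F(t)=(t-x)(\bar f_{xy}-\bar f_{xt})$. So this is Theorem 3.1 in [1], with an explicit constant.

### 3.2. Uniform separation rates

Let $R>0$. For $s\in(0,1]$, the Hölder class $\mathcal F(s,R)$ consists of the functions with $|f(a)-f(b)|\le R|a-b|^s$ for all $a,b\in[0,1]$. For $s\in(1,2]$, it consists of the differentiable functions with $f'\in\mathcal F(s-1,R)$. Departure from monotonicity is measured by

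$$
\Delta_1(f)=\inf_{g\in\mathcal D}\ \sup_{[0,1]}|f-g|
\qquad\text{or}\qquad
\Delta_2(f)=\sup_{[0,1]}f'.
$$

The uniform separation rate $\rho(T_n,\mathcal F,\Delta)$ is the infimum of the numbers $\rho>0$ such that every $f\in\mathcal F$ with $\Delta(f)\ge\rho$ is detected.

**Theorem 3.2.** *Let $s\in(0,2]$ and $0<R\le\sigma n^s\sqrt{\log n}$. If $s>1$, suppose also that $R\ge2^{s+1/2}\varepsilon_n$. Then*

$$
\rho\bigl(T_n,\mathcal F(s,R),\Delta_1\bigr)\le30\kappa\,R^{1/(1+2s)}\Bigl(\frac{\sigma^2\log n}{n}\Bigr)^{s/(1+2s)}, \tag{2}
$$

*and, if $s>1$,*

$$
\rho\bigl(T_n,\mathcal F(s,R),\Delta_2\bigr)\le10\kappa\,R^{3/(1+2s)}\Bigl(\frac{\sigma^2\log n}{n}\Bigr)^{(s-1)/(1+2s)}. \tag{3}
$$

This contains Theorem 3.2 in [1]. There the constants are unspecified and may depend on $s$, and the stronger condition $R\ge2^{1+2s}\varepsilon_n$ is imposed when $s>1$. The matching lower bounds, which we neither use nor reprove, are stated in Proposition 3.1 of [1].

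## 4. Discussion

### 4.1. Comparison with the original proof

Four elementary ideas are kept from [1]: bounding the threshold through the oscillation of $W$, enlarging an interval to the grid, approximating $f$ by its running minimum, and using the bound on $f'$ as a one-sided Lipschitz condition when $s>1$. The following parts of the original proof are no longer needed.

* **The comparison of majorants.** Lemma 7.1 in [1] compares $\widehat F_n^I$ with $\widehat F^I$ through a contraction property of the majorant operator. We use a single chord, which is linear in the data.
* **The search for an interval.** The proof of Lemma 7.2 in [1] rescales $f$, reduces to one of two cases by symmetry, telescopes means over dyadic intervals, and reaches a contradiction at a tuned depth. Inequality (6) below replaces all of this.
* **The length of that interval.** In [1], further estimates show that the interval so obtained has length at least $2/n$, first for $s\le1$ and again for $s>1$. Here the first line of the proof of Lemma 5.1 disposes of the small scales.
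* **The separate treatment of $\Delta_2$.** In [1], the bound (3) goes through Corollary 3.1, with details in the supplement. Here it is read off from one second difference, on the way to (2).

### 4.2. The collection of intervals

The proof uses only two facts about $\mathcal C_n$: it has at most $n^3/2$ members, and every interval of length at least $2/n$ lies in a member of comparable length. For example, consider the fewer than $2n$ intervals $[k2^{-j},(k+2)2^{-j}]\subset[0,1]$, with $j,k$ integers and $2\le2^j\le n$. Every subinterval of $[0,1]$ of length $\ell\ge2/n$ lies in one of these of length at most $4\ell$. Both theorems therefore hold for the test built on this smaller collection, with the constants in (1)–(3) doubled.

## 5. Proofs

### 5.1. Proof of Theorem 3.1

Let $z=\kappa\sqrt{\log n}$ and

$$
\Omega_n=\max_{I\in\mathcal C_n}\frac{\max_IW-\min_IW}{\sqrt{|I|}}.
$$

If $\Omega_n>z$, then on some $I=[a,b]\in\mathcal C_n$ one of the two Brownian motions $\pm(W-W(a))$ exceeds $z\sqrt{|I|}/2$. Recall that $\mathbb P(\max_{[0,\ell]}W>r)\le e^{-r^2/(2\ell)}$ for $r,\ell>0$ (see [10], Chapter II, Proposition 1.8). Since $2|\mathcal C_n|=n(n+1)\le n^3$ and $n\geq 2$,

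$$
\mathbb P(\Omega_n>z)\le n^3e^{-z^2/8}=n^{-\log_2(1/\gamma)}\le\gamma .
$$

The constant $\max_IW$ is a concave majorant of $W$ on $I$, so $Z_n\le\Omega_n$. As $\gamma\le\alpha$, it follows that $s_{\alpha,n}\le z$.

Now let $I$ be the smallest member of $\mathcal C_n$ containing $[x,y]$, so that $|I|\le y-x+2/n\le2(y-x)$. On $[x,y]$, the concave function $\widehat F_n^I$ lies above the chord of $F_n$. Also $D_{xy}W(t)\ge\min_IW-\max_IW$. Hence, by (1),

$$
S_n\ \ge\ \frac{\sqrt n}{\sigma}\,\frac{D_{xy}F_n(t)}{\sqrt{|I|}}
\ =\ \frac{\sqrt n}{\sigma}\,\frac{D_{xy}F(t)}{\sqrt{|I|}}+\frac{D_{xy}W(t)}{\sqrt{|I|}}
\ \ge\ \frac{3z}{\sqrt2}-\Omega_n .
$$

Since $3/\sqrt2>2$, we have $S_n>z\ge s_{\alpha,n}$ on the event $\{\Omega_n\le z\}$, which has probability at least $1-\beta$. $\qquad\square$

### 5.2. A maximum principle

For $u>0$ and $[t-u,t+u]\subset[0,1]$, define the second difference

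$$
\delta_uF(t)=F(t-u)+F(t+u)-2F(t)=\int_{t-u}^t\bigl(f(v+u)-f(v)\bigr)\,dv. \tag{4}
$$

Bounds on $\delta_uF(t)$ are understood to hold for all $t$ at which it is defined.

**Lemma 5.1.** *Let $f$ be continuous on $[0,1]$, and let $h,\lambda>0$. Suppose that*

*(a) $f(b)-f(a)\le\lambda$ whenever $0\le b-a\le h$;*

*(b) $\delta_uF(t)\le\lambda\sqrt{hu}$ whenever $u\ge h$.*

*Then $\Delta_1(f)\le3\lambda$.*

*Proof.* For $u\le h$, (4) and (a) give $\delta_uF(t)\le\lambda u\le\lambda\sqrt{hu}$. So (b) holds for every $u>0$.

It suffices to show that

$$
f(y)-f(x)\le6\lambda\qquad\text{for all }x<y, \tag{5}
$$

because the non-increasing function $g(y)=3\lambda+\min_{[0,y]}f$ then satisfies $|f-g|\le3\lambda$. By (a), we may assume that $y-x>h$. Let $m$ be the mean of $f$ over $[x,y]$, and for $t\in[x,y]$ put

$$
G(t)=\int_x^t\bigl(m-f(v)\bigr)\,dv,\qquad d(t)=\min(t-x,\,y-t).
$$

The function $G$ is Lipschitz and vanishes at $x$ and $y$. So there is a smallest finite $M\ge0$ such that $G\le M\sqrt d$ on $[x,y]$.

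Take $t\in(x,y)$ and $u=d(t)$. Both points $t\pm u$ lie in $[x,y]$. One of them is an endpoint, where $G=0$, and at the other $d\le2u$. Since $G+F$ is affine,

$$
2G(t)=G(t-u)+G(t+u)+\delta_uF(t)\le\bigl(\sqrt2\,M+\lambda\sqrt h\bigr)\sqrt{d(t)}. \tag{6}
$$

By the minimality of $M$, this forces $2M\le\sqrt2\,M+\lambda\sqrt h$, and so $M\le2\lambda\sqrt h$.

In particular $G\le2\lambda h$ at the points $x+h$ and $y-h$, where $d\le h$. Using (a) once more,

$$
\begin{aligned}
h\bigl(m-f(x)-\lambda\bigr)&\le\int_x^{x+h}\bigl(m-f(v)\bigr)\,dv=G(x+h)\le2\lambda h,\\
h\bigl(f(y)-\lambda-m\bigr)&\le\int_{y-h}^{y}\bigl(f(v)-m\bigr)\,dv=G(y-h)\le2\lambda h.
\end{aligned}
$$

Adding these two lines gives (5). $\qquad\square$

### 5.3. Proof of Theorem 3.2

Define $h$ and $\lambda$ by

$$
Rh^{s+1/2}=\varepsilon_n,\qquad \lambda=10\kappa Rh^s .
$$

The assumptions on $R$ say exactly that $h\ge1/n$, and that $h\le1/2$ if $s>1$. The right-hand sides of (2) and (3) equal $3\lambda$ and $\lambda/h$. So it suffices to take an $f\in\mathcal F(s,R)$ that is not detected and show that $\Delta_1(f)\le3\lambda$ and, if $s>1$, that $\Delta_2(f)\le\lambda/h$.

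Let $u\ge h$. By Theorem 3.1, inequality (1) fails for $x=t-u$ and $y=t+u$, so

$$
\delta_uF(t)=2D_{t-u,\,t+u}F(t)\le6\kappa\,\varepsilon_n\sqrt{2u}\le9\kappa Rh^s\sqrt{hu}. \tag{7}
$$

This gives condition (b) of Lemma 5.1. If $s\le1$, condition (a) holds because $Rh^s\le\lambda$.

If $s>1$, then $h\le1/2$, so any $x\in[0,1]$ lies in some interval $[t-h,t+h]\subset[0,1]$. On this interval $f'\ge f'(x)-2Rh^{s-1}$. By (4), the mean value theorem and (7),

$$
h^2\bigl(f'(x)-2Rh^{s-1}\bigr)\le\delta_hF(t)\le9\kappa Rh^{s+1}.
$$

Hence $\Delta_2(f)\le(9\kappa+2)Rh^{s-1}\le\lambda/h$. This proves (3), and it also gives condition (a).

In both cases Lemma 5.1 yields $\Delta_1(f)\le3\lambda$, which proves (2). $\qquad\square$
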